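\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Signed graphs: sharp conversions of modulo flows\\ into integer-valued flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng, Lu, Luo and Zhang proved that a signed graph of odd-edge-connectivity at least $2p+1$ with a modulo circular $(2+\frac1p)$-flow has an integer-valued circular $(2+\frac1p)$-flow. Han et al.\ extended this to bridgeless signed graphs. We remove the connectivity hypothesis and determine the exact cost. Every signed graph with a modulo circular $(2+\frac1p)$-flow has an integer-valued circular $r$-flow, where $r=2+\frac{p+1}{p^2}$ for even $p$ and $r=2+\frac{p+2}{p^2+p-1}$ for odd $p$, and this is best possible for every $p$. It follows that every $5$-regular graph has a zero-sum $5$-flow, the remaining case of a conjecture of Akbari et al. We also prove a sharp conversion theorem for every modulus and every edge-connectivity. For $2<\frac kd<4$, we show that balanced modulo circular $\frac kd$-flows and integer-valued ones are equivalent on $\lambda$-edge-connected signed graphs if and only if $\lambda d\ge k-1$.
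\end{abstract}

\begin{center}
{\bf\small Keywords:} {\small\it Signed graph; Circular flow; Modulo orientation; Zero-sum flow; Factor}
\end{center}

\section{Introduction}

By a theorem of Tutte, every modulo $k$-flow of an ordinary graph is congruent to an integer-valued $k$-flow. The same statement is false for signed graphs, and two questions arise. How much connectivity makes it true again? And how much must the range of values grow when that connectivity is missing? The first answer to the second question is due to Bouchet.

\begin{theorem}[\cite{Bouchet}]\label{TH:Bouchet}
The support of a modulo $k$-flow of a signed graph is contained in the support of an integer-valued $2k$-flow.
\end{theorem}

Our main result, Theorem~\ref{TH:main}, answers the second question exactly for circular $(2+\frac1p)$-flows. Theorem~\ref{TH:threshold} answers the first for all circular $\frac kd$-flows with $2<\frac kd<4$.

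\subsection{Basic definitions}

Graphs are finite, loops and parallel edges are allowed, and a loop adds two to the degree of its vertex. For disjoint vertex sets $X$ and $Y$, let $E(X,Y)$ be the set of edges between them and let $e(X,Y)=|E(X,Y)|$. An {\em edge cut} of $G$ is a set $E(X,V(G)-X)$ with $\emptyset\ne X\ne V(G)$, and $G$ is {\em $\lambda$-edge-connected} if every edge cut has at least $\lambda$ edges. For a function $\beta$ and a set $X$ we write $\beta(X)=\sum_{x\in X}\beta(x)$.

In a {\em signed graph} $(G,\sigma)$, each edge $e$ has a sign $\sigma(e)=\pm1$ and is made of two half-edges. Let $H(v)$ be the set of half-edges at $v$, and let $e_h$ be the edge of the half-edge $h$. An {\em orientation} $\tau$ makes each half-edge {\em outward} ($\tau(h)=1$) or {\em inward} ($\tau(h)=-1$), so that the two halves of $e$ have product $-\sigma(e)$. The {\em boundary} of $f\colon E(G)\to\mathbb R$ is
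\[
\partial f(v)=\sum_{h\in H(v)}\tau(h)f(e_h),
\]
and $f$ is a {\em flow} if $\partial f=0$. Reversing both halves of an edge and negating its value does not change $\partial f$. The constant function $1$ on $E(G)$ is denoted by $\one$.

\subsection{Integer-valued flows in signed graphs}

\begin{definition}
Let $f\colon E(G)\to\Z$ satisfy $|f(e)|\le k-1$ for all $e$. It is an {\em integer-valued $k$-flow} if $\partial f=0$, and a {\em modulo $k$-flow} if $\partial f\equiv0\pmod k$. A modulo $k$-flow is {\em balanced} if $\sum_v\partial f(v)\equiv 0\pmod{2k}$.
\end{definition}

Only a balanced modulo $k$-flow can be congruent to an integer-valued flow, because changing one value by $k$ changes $\sum_v\partial f(v)$ by $0$ or $\pm2k$. Since this sum is even, every modulo $k$-flow is balanced when $k$ is odd. For $k\equiv2\pmod4$ the condition says that an even number of negative edges have odd values, which is the sense of the word in~\cite{DLLLZZ}.

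Xu and Zhang~\cite{XZ} improved Theorem~\ref{TH:Bouchet} for $k=2,3$ under conditions on the support. Cheng, Lu, Luo and Zhang extended their results as follows.

\begin{theorem}[\cite{CLLZ}]\label{TH:small}
Let $f$ be a balanced modulo $k$-flow of $(G,\sigma)$, where either $k=2$ and $G$ is connected, or $k=3$ and $G$ is bridgeless. Then there is an integer-valued $(k+1)$-flow $g$ with $1\le|g(e)|\le k-1$ whenever $f(e)\ne0$.
\end{theorem}

Several other cases have been treated since. A nowhere-zero modulo $3$-flow gives a nowhere-zero $5$-flow~\cite{DLLLZZ}. In a bridgeless signed graph a nowhere-zero modulo $5$-flow gives a nowhere-zero $7$-flow, by Han, Li, Lu and Luo (see~\cite[Section~1]{EH}). Conversions of balanced modulo $6$-flows are the basis of Nurse's $6$-flow theorem for cyclically $5$-edge-connected cubic signed graphs~\cite{Nurse}, and of the recent $9$-flow and $8$-flow theorems~\cite{HLLZ,EH}. We determine the best congruent conversion for all moduli and all edge-connectivities.

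\begin{theorem}\label{TH:lift}
Let $k\ge2$, $\lambda\ge1$ and $t=\lceil (k-1)/\lambda\rceil$. Every balanced modulo $k$-flow $f$ of a $\lambda$-edge-connected signed graph is congruent modulo $k$ to an integer-valued $(k+t)$-flow $g$ such that $|g(e)|\le k-t$ whenever $t\le|f(e)|\le k-t$. For no $k$ and $\lambda$ can $k+t$ be replaced by a smaller number, even if the last requirement is dropped.
\end{theorem}

\subsection{Integer-valued circular flows in signed graphs}

\begin{definition}
An {\em integer-valued (modulo) circular $\frac kd$-flow} is an integer-valued (modulo) $k$-flow $f$ with $d\le|f(e)|\le k-d$ for all $e$. This notion refers to the pair $(k,d)$, and $2+\frac1p$ stands for the pair $(2p+1,p)$. A {\em real-valued circular $r$-flow} is a flow $g$ with $1\le|g(e)|\le r-1$ for all $e$. An orientation is a {\em modulo $(2p+1)$-orientation} if $\partial\one\equiv0\pmod{2p+1}$.
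\end{definition}

Jaeger~\cite{Jaeger} proved that an ordinary graph which has one of the following has all three.
\begin{itemize}
\item[\bf(A)] A modulo $(2p+1)$-orientation.
\item[\bf(B)] A modulo circular $(2+\frac1p)$-flow.
\item[\bf(C)] An integer-valued circular $(2+\frac1p)$-flow.
\end{itemize}
For signed graphs, {\bf(A)} and {\bf(B)} are equivalent but do not imply {\bf(C)}. The main theorem of~\cite{CLLZ} and its strengthening by Han, Li, Luo, Shi and Zhang are as follows.

\begin{theorem}\label{TH:previous}
{\bf(B)} implies {\bf(C)} for a signed graph $(G,\sigma)$ if
\begin{enumerate}
\item {\rm(\cite{CLLZ})} every odd edge cut of $G$ has at least $2p+1$ edges; or, more generally,
\item {\rm(\cite{HLLSZ})} $G$ is bridgeless.
\end{enumerate}
\end{theorem}

We find the best circular flow that {\bf(B)} guarantees with no hypothesis on $G$. For $p\ge1$ put
\[
(k_p,d_p)=\begin{cases}
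(2p^2+p+1,\ p^2)&\text{if $p$ is even},\\
(2p^2+3p,\ p^2+p-1)&\text{if $p$ is odd}.
\end{cases}
\]
The ratios $k_p/d_p$ are $5,\frac{11}4,\frac{27}{11},\frac{37}{16},\dots$, and in general $k_p/d_p=2+\frac1p+\frac1{p^2}+O(p^{-3})$.

\begin{theorem}\label{TH:main}
Every signed graph with a modulo circular $(2+\frac1p)$-flow has an integer-valued circular $\frac{k_p}{d_p}$-flow. For every $p\ge1$, some connected signed graph with a modulo circular $(2+\frac1p)$-flow has no real-valued circular $r$-flow with $r<\frac{k_p}{d_p}$.
\end{theorem}

For $p=1$ the first assertion is the $5$-flow result of DeVos et al.~\cite{DLLLZZ} quoted above. Their conclusion now extends to all $p$.

A {\em zero-sum $k$-flow} of a graph assigns values from $\{\pm1,\dots,\pm(k-1)\}$ to the edges with sum zero at each vertex. Akbari et al.~\cite{ADHJM} conjectured that every $r$-regular graph with $r\ge3$ has a zero-sum $5$-flow. This is known for $r\ne5$~\cite{ADHJM,AGKZ}. For $r=5$, the best result we know of is the zero-sum $6$-flow of Yang and Li~\cite{YL}.

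\begin{corollary}\label{CO:five}
For every $p\ge1$, a signed graph with a modulo $(2p+1)$-orientation has a nowhere-zero integer-valued $5$-flow, and $5$ is best possible. In particular every $5$-regular graph has a zero-sum $5$-flow, so the conjecture of Akbari et al.\ is true.
\end{corollary}

Finally, we extend Theorem~\ref{TH:previous} from the ratios $2+\frac1p$ to all ratios, and show that the connectivity we use is necessary for every ratio between $2$ and $4$.

\begin{theorem}\label{TH:threshold}
Let $k,d,\lambda$ be positive integers with $k>2d$.
\begin{enumerate}
\item If $\lambda d\ge k-1$, then every $\lambda$-edge-connected signed graph with a balanced modulo circular $\frac kd$-flow has an integer-valued circular $\frac kd$-flow.
\item If $\lambda d<k-1$ and $k<4d$, then some $\lambda$-edge-connected signed graph has a balanced modulo circular $\frac kd$-flow but no circular $\frac kd$-flow, integer-valued or real-valued.
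\end{enumerate}
\end{theorem}

Thus, for $2<\frac kd<4$, being bridgeless suffices exactly when $k=2d+1$.

We do not settle the range $4\le\frac kd<8$ with $\lambda\le3$, apart from the case $(k,d,\lambda)=(4,1,3)$ in part~1. By~\cite[Theorem~1.3]{DLLLZZ}, this range contains Bouchet's $6$-flow conjecture. In all other cases with $\frac kd\ge4$ the conclusion of part~1 holds. Indeed, Theorem~\ref{TH:lift} gives some nowhere-zero flow, and hence there is a nowhere-zero $8$-flow~\cite{EH}, and a nowhere-zero $4$-flow if $\lambda\ge4$~\cite{RZ}.

\section{Proof of Theorem~\ref{TH:lift}}

\subsection{A lifting lemma from Tutte's factor theorem}

A {\em $b$-factor} is a spanning subgraph in which each vertex $v$ has degree $b(v)$.

\begin{theorem}[\cite{Tutte}]\label{TH:Tutte}
Let $K$ be a graph and $b\colon V(K)\to\Z$. For disjoint $S,T\subseteq V(K)$, let $\mathcal O(S,T)$ be the set of components $U$ of $K-S-T$ for which $b(U)+e_K(U,T)$ is odd, and let
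\[
\eta(S,T)=b(S)+\sum_{v\in T}\bigl(\deg_{K-S}(v)-b(v)\bigr)-|\mathcal O(S,T)|.
\]
Then $\eta(S,T)\equiv b(V(K))\pmod2$, and $K$ has a $b$-factor if and only if $\eta(S,T)\ge0$ for all $S,T$.
\end{theorem}

It is not necessary to assume $b\ge0$, since this follows from $\eta(\{v\},\emptyset)\ge0$.

Matchings and factors were used to convert flows in~\cite{XZ,CLLZ,Nurse}. The closest precedent for the next lemma is the argument of Echeverr\'ia and Henderschedt~\cite[Section~3]{EH} for $k=6$. They also weight the edges in Tutte's inequality, and use the parity of $\eta$ to absorb a prescribed value. The threshold $k-1$ below comes from a second parity argument, applied to each odd component.

\begin{lemma}\label{LE:lift}
Let $(G,\sigma)$ be an oriented signed graph and $k\ge2$. Let $f,\ell,u\colon E(G)\to\Z$ satisfy $\ell<0<u$ and $\ell\equiv f\equiv u\pmod k$, and let $\beta\colon V(G)\to\Z$. Suppose that
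\begin{itemize}
\item[\rm(i)] $\sum_{e\in C}\min\{-\ell(e),u(e)\}\ge k-1$ for every edge cut $C$;
\item[\rm(ii)] $\partial f\equiv\beta\pmod k$ and $\sum_v(\partial f(v)-\beta(v))\equiv0\pmod{2k}$;
\item[\rm(iii)] $\sum_v|\beta(v)|<2k$.
\end{itemize}
Then there is $g\colon E(G)\to\Z$ with $g\equiv f\pmod k$, $\ell\le g\le u$ and $\partial g=\beta$.
\end{lemma}

\begin{proof}
We first reduce to the case in which all half-edges are outward. Split each vertex $v$ into a vertex $v^+$ carrying its outward half-edges and a vertex $v^-$ carrying its inward ones. Add an edge $e_v=v^+v^-$, and declare all half-edges of the new graph outward. Put $\beta(v^+)=\beta(v)$ and $\beta(v^-)=0$. Define $f(e_v)$ so that $\partial f(v^-)=0$; then $\partial f(v^+)$ is the old value of $\partial f(v)$. Choose $\ell(e_v)\le-k$ and $u(e_v)\ge k$ congruent to $f(e_v)$. An edge cut of the new graph contains some $e_v$ or is an edge cut of $G$, so (i)--(iii) still hold. A solution in the new graph restricts to one in $G$, as we see by subtracting the equation at $v^-$ from that at $v^+$.

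So assume that all half-edges are outward. Form $K$ by replacing each edge $e$ with $(u(e)-\ell(e))/k\ge1$ parallel copies, and let $b=(\beta-\partial\ell)/k$. By (ii), $b$ is integer-valued and $b(V(K))$ is even. If a $b$-factor of $K$ uses $j(e)$ copies of $e$, then $g=\ell+kj$ is as required. It remains to verify Tutte's condition.

Fix disjoint sets $S$ and $T$. For a component $U$ of $G-S-T$, define
\[
w(U)=\sum_{e\in E_G(U,S)}(-\ell(e))+\sum_{e\in E_G(U,T)}u(e)\ \ge0 .
\]

\begin{claim}\label{CL:odd}
If $U\in\mathcal O(S,T)$, then $w(U)\ge k-|\beta(U)|$.
\end{claim}

Since $b(V(K))$ is even, $U$ is not the whole graph, so $w(U)\ge k-1$ by (i). We may therefore assume $\beta(U)=0$. Modulo $2$,
\[
k\equiv k\bigl(b(U)+e_K(U,T)\bigr)=-\sum_{v\in U}\partial\ell(v)+\sum_{e\in E_G(U,T)}(u(e)-\ell(e))\equiv w(U).
\]
Hence $w(U)\ge k$, which proves the claim.

Since $k\deg_K=\partial u-\partial\ell$, we have
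\[
k\eta(S,T)=\beta(S)-\beta(T)-\sum_{v\in S}\partial\ell(v)+\sum_{v\in T}\partial u(v)-\!\!\sum_{e\in E_G(S,T)}\!\!(u(e)-\ell(e))-k|\mathcal O(S,T)|.
\]
An edge between $S$ and $T$ contributes zero to the three sums together. An edge with both ends in $S$, or both in $T$, contributes a positive amount. By Claim~\ref{CL:odd} and (iii),
\[
k\eta(S,T)\ge\beta(S)-\beta(T)+\sum_{U\in\mathcal O(S,T)}(w(U)-k)\ge-\sum_v|\beta(v)|>-2k .
\]
As $\eta(S,T)$ is even, it is nonnegative.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{TH:lift}}

Let $u(e)$ be the least integer that is at least $t$ and congruent to $f(e)$. Let $\ell(e)$ be the greatest integer that is at most $-t$ and congruent to $f(e)$. Both have absolute value at most $k+t-1$, and at most $k-t$ if $t\le|f(e)|\le k-t$. Since $\lambda t\ge k-1$, Lemma~\ref{LE:lift} with $\beta=0$ gives $g$.

For sharpness, note that $\lambda(t-1)\le k-2$. Take vertices $z,v_1,\dots,v_{2k}$. Join each $v_i$ to $z$ by $\lambda$ parallel edges, put a loop at each $v_i$, and make all half-edges outward. Give the edges $v_iz$ the value $t-1$, raising one of them to $t$ if necessary, so that their sum $s$ has the parity of $k$. Then $s\le k-2$. Give each loop the value $(k-s)/2$. The resulting $f$ has boundary $k$ at each $v_i$ and $2ks$ at $z$, so it is a balanced modulo $k$-flow.

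Suppose that a flow $g\equiv f\pmod k$ has $|g|\le k+t-2$. Then $g\le f$ on the edges $v_iz$, so their sum is at most $s$. By conservation at $v_i$, this sum is congruent to $s-k$ modulo $2k$. It is therefore at most $s-k<0$ for every $i$, contradicting $\partial g(z)=0$.\qed

\section{Proof of Theorem~\ref{TH:main}}

Throughout this section $q=2p+1$, $(k,d)=(k_p,d_p)$, and $s$ is the even one of the numbers $p$ and $p+1$. In both parities one checks directly that
\begin{equation}\label{EQ:constants}
qd-pk+s=0,\qquad s\le k-2d,\qquad d\le sp<s(p+1)\le k-d .
\end{equation}

\subsection{Zero-sum weightings of regular graphs}

Let $Q$ be a $q$-regular graph. A {\em piece} of $Q$ is a component $B$ of the graph obtained by deleting all bridges. It is $2$-edge-connected and may have just one vertex. Let $\delta(B)$ be the set of bridges incident with $B$. A {\em weighting} of $B$ is an integer-valued function on $E(B)\cup\delta(B)$ whose sum at each vertex of $B$ is zero. In all sums at a vertex, loops are counted twice.

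As in~\cite{DLLLZZ}, we treat the pieces one at a time, with a prescribed value on one bridge. The difficulty lies in the pieces with only one bridge, which are dealt with in Lemma~\ref{LE:piece}.

\begin{lemma}\label{LE:two-values}
Every piece $B$ has a weighting with values in $\{p,-p-1\}$. If $|\delta(B)|=1$, it can be chosen with the even one of these values on the bridge. If $|\delta(B)|\ge2$, either value can be prescribed on any one bridge $e\in\delta(B)$.
\end{lemma}

\begin{proof}
Let $a\in\{p,-p-1\}$ be the required value, chosen arbitrarily if $\delta(B)=\emptyset$. We define a $2$-edge-connected graph $B'$ and a function $\beta$ on its vertices.

If $|\delta(B)|\le2$, give every edge of $\delta(B)$ the value $a$. Let $B'=B$, and let $\beta(v)$ be $-a$ times the number of bridges at $v$.

If $|\delta(B)|\ge3$, give $e$ the value $a$. Form $B'$ from two copies of $B$ by adding, for each edge of $\delta(B)-\{e\}$, an edge between the two copies of its end in $B$. Let $\beta=-a$ at the two copies of the end of $e$, and $\beta=0$ elsewhere.

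Make all half-edges of $B'$ outward, and apply Lemma~\ref{LE:lift} with modulus $q$, $f=u=p$ and $\ell=-p-1$. Condition (i) holds because $2p=q-1$. Since $Q$ is $q$-regular and $a\equiv p$, we have $\partial f\equiv\beta\pmod q$. Moreover $\beta(V(B'))$ is even and $q$ is odd, so (ii) holds. Finally $\sum_v|\beta(v)|\le2p+2<2q$. The resulting function, read on one copy of $B$ in the second case, gives the weighting.
\end{proof}

Call a weighting of $B$ {\em good} if all its absolute values lie in $[d,k-d]$, and those on $\delta(B)$ lie in $\{sp,s(p+1)\}$. By~\eqref{EQ:constants}, $s$ times a weighting from Lemma~\ref{LE:two-values} is good.

\begin{lemma}\label{LE:piece}
For every piece $B$, every $e\in\delta(B)$ and every $a\in\{\pm sp,\pm s(p+1)\}$, there is a good weighting of $B$ with value $a$ on $e$.
\end{lemma}

\begin{proof}
Weightings can be negated, so only $|a|$ matters. If $|\delta(B)|\ge2$, use Lemma~\ref{LE:two-values} and multiply by $s$. Now let $\delta(B)=\{e\}$, let $v_0$ be the end of $e$ in $B$, and let $g_0$ be the weighting from Lemma~\ref{LE:two-values}. We have $\{sp,s(p+1)\}=\{s^2,p(p+1)\}$, and $sg_0$ settles the case $|a|=s^2$. It remains to obtain $|a|=p(p+1)$.

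Let $F$ be the set of edges on which $g_0=-p-1$. Since $g_0$ sums to zero at each vertex of $B$, exactly $p$ half-edges at each such vertex belong to edges of $F$. Also, $e\in F$ if and only if $p$ is odd.

\begin{claim}\label{CL:fractional}
There is $x\colon E(B)\cup\{e\}\to\{0,\frac12,1\}$ with $x(e)=1$ and with sum $1$ at each vertex of $B$.
\end{claim}

For $X\subseteq V(B)-\{v_0\}$, let $N(X)$ be the set of vertices of $B-v_0$ adjacent to a vertex of $X$, where a vertex with a loop is adjacent to itself. Each of the $q|X|$ half-edges at $X$ has its other half at $N(X)$ or at $v_0$, and $v_0$ has degree $q-1$ in $B$. Thus $q|X|\le q|N(X)|+q-1$, that is, $|X|\le|N(X)|$. By Hall's theorem there is a permutation $\pi$ of $V(B)-\{v_0\}$ with $\pi(v)$ adjacent to $v$ for all $v$. Start with $x(e)=1$ and $x=0$ elsewhere, and for each $v\neq v_0$ add $\frac12$ to one edge joining $v$ and $\pi(v)$. This proves the claim.

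Let $\chi_F$ be the indicator function of $F$, and put
\[
g=d-k\chi_F+sx .
\]
This function is integer-valued because $s$ is even. Its sum at each vertex of $B$ is $qd-pk+s=0$. Its values lie in $[d,d+s]$ off $F$, and its absolute values lie in $[k-d-s,k-d]$ on $F$. By~\eqref{EQ:constants}, both intervals are contained in $[d,k-d]$. Finally, $g(e)=p^2+p$ if $p$ is even, and $g(e)=-(p+1)^2+(p+1)=-p(p+1)$ if $p$ is odd.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{TH:main}}

Let $(G,\sigma)$ have a modulo circular $(2+\frac1p)$-flow. All its values are congruent to $\pm p$ modulo $q$, and $p$ is prime to $q$. Reversing the edges with value congruent to $-p$ therefore gives a modulo $q$-orientation $\tau$.

At each vertex $v$, partition $H(v)$ into pairs of half-edges with opposite directions and sets of $q$ half-edges with a common direction. Split $v$ into one vertex for each part. A flow of the split graph is also a flow of $G$. At a vertex of degree two, conservation says that the two values are equal. At a vertex of degree $q$, it says that the values sum to zero.

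Give the constant value $d$ to each component in which all degrees are two. Suppress the vertices of degree two in the other components. This leaves a $q$-regular graph $Q$, and we need integer edge values with absolute values in $[d,k-d]$ and sum zero at every vertex of $Q$.

In each component of $Q$, the pieces and bridges form a tree. Choose a root piece and a good weighting of it. Proceed away from the root, using Lemma~\ref{LE:piece} to give each piece a good weighting that agrees with its parent on their common bridge. This proves the first assertion.

For the second, let $S_p$ be the star with $q$ edges, with $p$ loops added at each leaf, all edges being negative. Make all half-edges outward. Since $S_p$ is $q$-regular, the constant $p$ is a modulo circular $(2+\frac1p)$-flow.

Let $g$ be a real-valued flow of $S_p$ with $1\le|g|\le R$. We must show that $R\ge(k-d)/d$. Let $\alpha$ and $\alpha'$ be the least and the greatest value of $|g|$ on a bridge. At the centre one sign occurs at least $p+1$ times, so
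\begin{equation}\label{EQ:centre}
(p+1)\alpha\le p\alpha' .
\end{equation}
The value of a bridge is $-2$ times the sum of the $p$ loop values at its leaf.

Suppose that $p$ is odd. At each leaf at least $(p+1)/2$ loop values have the same sign, so $\alpha\ge p+1-(p-1)R$. Together with~\eqref{EQ:centre} and $\alpha'\le R$, this gives
\[
R\ge\frac{(p+1)^2}{p^2+p-1}=\frac{k-d}{d}.
\]

Suppose that $p$ is even. If more than $p/2$ loop values at some leaf have the same sign, then $R\ge\alpha'\ge p+2-(p-2)R$, so $R\ge1+\frac3{p-1}>\frac{k-d}d$. Otherwise $\alpha'\le p(R-1)$. Then~\eqref{EQ:centre} and $\alpha\ge1$ give $R\ge1+\frac{p+1}{p^2}=\frac{k-d}{d}$.\qed

\subsection{Proof of Corollary~\ref{CO:five}}

Under a modulo $q$-orientation the constant $p$ is a modulo circular $(2+\frac1p)$-flow. Let $g$ be the flow given by Theorem~\ref{TH:main}. For $p=1$ it is already a nowhere-zero $5$-flow.

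For $p\ge2$ we have $k-d\le2d$. Reorient the edges so that $g>0$. Then $g/d-\one$ lies in the polytope
\[
\{x\in\mathbb R^{E(G)}\colon \partial x=-\partial\one,\ 0\le x\le1\}.
\]
For any oriented signed graph and any integer vector $b$, the vertices of $\{x\colon\partial x=b,\ 0\le x\le1\}$ have all coordinates in $\{0,\frac12,1\}$ (see, for example,~\cite[Lemma~3.1]{HLLZ}). If $x$ is a vertex of our polytope, then $2(x+\one)$ is a flow with values in $\{2,3,4\}$.

The graph $S_p$ has no nowhere-zero $4$-flow. Its bridges must have even values, and an odd number of terms $\pm2$ cannot sum to zero; this obstruction is noted in~\cite{AFMZ}.

Finally, make all edges of a $5$-regular graph negative and all half-edges outward. This is a modulo $5$-orientation, and its nowhere-zero $5$-flows are exactly the zero-sum $5$-flows of the graph.\qed

\section{Proof of Theorem~\ref{TH:threshold}}

In this section a {\em $[d,k-d]$-flow} is a real-valued flow $g$ with $d\le|g(e)|\le k-d$ for all $e$. Part~2 of the theorem rests on two constructions.

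\subsection{Two-edge-connected examples}

\begin{lemma}\label{LE:two}
If $2d+2\le k<4d$, then some $2$-edge-connected signed graph has a balanced modulo circular $\frac kd$-flow and no $[d,k-d]$-flow.
\end{lemma}

\begin{proof}
Put $m=k-2d$, so that $2\le m<2d$ and $2m<k$. Let $q\ge3$ be the least odd integer with $qm\ge k$, and let $\gamma=(qm-k)/2$. Then $\gamma$ is an integer, $0\le\gamma<m$, and $qd+\gamma=(q-1)k/2$. Let $\mu=1$ if $(q-1)m<k$, and $\mu=2$ otherwise. In both cases
\begin{equation}\label{EQ:mu}
(q-\mu)m<k .
\end{equation}
If $\mu=2$, then $q\ge5$ and $2\gamma\ge m$. Hence $3\mu\le q$ unless $(q,\mu)=(5,2)$, which we call the {\em exceptional case}.

\medskip\noindent{\em The core.}
Take the vertex sets
\[
A=\{a_0\}\cup\{a_i,a_i',a_i'',y_i\colon i=1,2\},\qquad B=\{b_0\}\cup\{b_i',b_i''\colon i=1,2\}.
\]
For $i=1,2$ take the paths $a_i'b_i'a_ib_i''a_i''$ and $b_i'y_ib_0$, and replace each of their edges by $\mu$ parallel positive edges directed from $A$ to $B$. In the exceptional case, replace one of the two edges from $y_i$ to $b_i'$ by an edge from $y_i$ to $b_i''$, and add a positive edge from $a_i$ to $y_i$. All degrees are now at most $q$. Raise them to $q$ by adding positive pendant edges, directed out of $A$ and into $B$.

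Give every edge the value $d$, and then make the following increases for $i=1,2$.
\begin{itemize}
\item Outside the exceptional case, add $\gamma$ to one edge $a_i'b_i'$, to one edge $a_i''b_i''$, and to one pendant edge at each of $a_i$ and $y_i$.
\item In the exceptional case, add $\gamma$ to $a_iy_i$ and to one edge $a_i''b_i''$. Add $2\gamma-m$ to $y_ib_i'$ and to one pendant edge at $a_i'$. Add $m-\gamma$ to one edge $a_i'b_i'$.
\end{itemize}
In both cases, also add $\gamma$ to one pendant edge at each of $a_0$ and $b_0$. The resulting function $f$ has values in $[d,k-d]$, and $qd+\gamma=(q-1)k/2$ gives
\begin{equation}\label{EQ:core}
\partial f(v)=\tfrac k2(\partial\one(v)-1)\quad(v\in A),\qquad
\partial f(v)=\tfrac k2(\partial\one(v)+1)\quad(v\in B).
\end{equation}
These are multiples of $k$, since $q$ is odd. Now reverse each pendant edge at $B$ and replace its value $\varphi$ by $k-\varphi$. This preserves~\eqref{EQ:core}.

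Let $f_1,\dots,f_N$ be the values of the pendant edges, all of which now leave the core. The core has $14$ vertices of odd degree, so $N$ is even. Summing~\eqref{EQ:core} and using $|A|-|B|=4$, we get
\begin{equation}\label{EQ:sum}
f_1+\dots+f_N=k(N-4)/2 .
\end{equation}

\begin{claim}\label{CL:groups}
There are integers $f_j'\in[d,k-d]$ with $f_j'\equiv f_j\pmod2$, and a partition of $\{1,\dots,N\}$ into sets $J$ of size $2$ or $4$, such that $\sum_{j\in J}f_j'=k|J|/2$ for each $J$.
\end{claim}

Let $n$ of the $f_j$ be odd. If $k$ is even, then $n$ is even by~\eqref{EQ:sum}. Pair up values of equal parity, and use $(\frac k2,\frac k2)$ or $(\frac k2-1,\frac k2+1)$ for each pair.

If $k=2c+1$, then $m\ge3$, so $c-1,\dots,c+2$ lie in $[d,k-d]$. By~\eqref{EQ:sum}, $n\equiv N/2\pmod2$, so $n-(N-n)$ is divisible by $4$. We can thus form pairs of opposite parity and quadruples of equal parity. Use $c$ and $c+1$ for a pair, and $(c,c,c,c+2)$ or $(c+1,c+1,c+1,c-1)$ for a quadruple. This proves the claim.

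\medskip\noindent{\em The signed graph.}
Let $x_j$ be the outer end of the $j$th pendant edge, with indices modulo $N$. Add a vertex $o_j$ for each $j$ and a vertex $z_J$ for each part $J$. For each $j$, with $j\in J$, add
\begin{itemize}
\item a positive edge from $x_j$ to $x_{j+1}$ and a positive edge $e_j$ from $x_{j+1}$ to $o_j$, both of value $f_j$;
\item a negative loop at $o_j$, with both halves outward, of value $(f_j+f_j')/2$;
\item a negative edge $e_j'=o_jz_J$, with both halves inward, of value $f_j'$.
\end{itemize}
The boundary is $0$ at $x_j$ and $o_j$, and $-k|J|/2$ at $z_J$. By~\eqref{EQ:sum} the boundaries sum to $-2k$, so we have a balanced modulo circular $\frac kd$-flow.

The graph is connected. After the circuit $x_1\dots x_N$ is contracted, every remaining edge lies in a circuit, because $|J|\ge2$ and each of $a_0,a_i',a_i''$ has at least two pendant edges. Hence the graph is $2$-edge-connected.

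\medskip\noindent{\em There is no $[d,k-d]$-flow.}
Suppose that $g$ is one, and let $\omega=\partial(\sgn g)$. We have $|2g-k\sgn g|\le m$ on every edge, and $\partial(2g-k\sgn g)=-k\omega$. So if all edges inside a vertex set $X$ are positive, then
\begin{equation}\label{EQ:cut}
k\,|\omega(X)|\le m\,e(X,V(G)-X).
\end{equation}
Note that $\omega(v)$ has the parity of the degree of $v$. Since $4m<2k$ and $qm<3k$, it follows that $\omega=0$ at every $x_j$ and $z_J$, and that $\omega=\pm1$ on $A\cup B$.

By~\eqref{EQ:mu} and~\eqref{EQ:cut}, two core vertices joined by $\mu$ edges have opposite values of $\omega$. In the exceptional case, the set $\{y_i,b_i',a_i,b_i''\}$ is left by six edges and $6m<2k$, so~\eqref{EQ:cut} also forces $\omega(y_i)=-\omega(b_i')$. In all cases, then, $\omega$ takes one value on $A-\{a_0\}$ and the opposite value on $B$. Therefore $\omega(A\cup B)=\pm3\pm1\ne0$.

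On the other hand, conservation at $o_j$ gives $|g(e_j)+g(e_j')|\ge2d>m$, so $g(e_j)$ and $g(e_j')$ have the same sign. Consequently
\[
\omega(A\cup B)=\omega(A\cup B\cup\{x_1,\dots,x_N\})=\sum_j\sgn g(e_j)=\sum_j\sgn g(e_j')=-\sum_J\omega(z_J)=0,
\]
a contradiction.
\end{proof}

\subsection{Three-edge-connected examples}

\begin{lemma}\label{LE:three}
If $3d+2\le k<4d$, then some $3$-edge-connected signed graph has a balanced modulo circular $\frac kd$-flow and no $[d,k-d]$-flow.
\end{lemma}

\begin{proof}
Put $\varepsilon=k-3d$, so that $2\le\varepsilon<d$. Let
\[
b=\lceil d/\varepsilon\rceil+1\ge3,\qquad N=3b-1,\qquad Y=(2b-1)\varepsilon-d .
\]
Since $(b-2)\varepsilon<d\le(b-1)\varepsilon$, we have
\begin{equation}\label{EQ:b}
(b-1)\varepsilon<2d\qquad\text{and}\qquad b\varepsilon\le Y<(b+1)\varepsilon\le(2b-2)\varepsilon .
\end{equation}
Let $P$ be the prism formed by two circuits of length $2N$, the {\em rims}, and $2N$ {\em rungs} joining corresponding vertices.

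\begin{claim}\label{CL:prism}
There are a partition of $E(P)$ into classes $E_1,\dots,E_6$ of size $N$, and integers $x(v,e)\ge0$ for the incident pairs $(v,e)$, such that
\begin{itemize}
\item[\rm(a)] for each vertex $v$, the sum $t(v)=\sum_ex(v,e)$ is at most $\varepsilon$ and has the parity of $\varepsilon$;
\item[\rm(b)] for each edge $e$, the sum $y(e)=\sum_vx(v,e)$ is at most $\varepsilon$;
\item[\rm(c)] $y(E_j)=Y$ for $j=1,\dots,6$.
\end{itemize}
\end{claim}

Direct both rims cyclically, and let $e(v)$ be the rim edge leaving $v$. Class $E_j$ will contain $c_j$ rim edges and $N-c_j$ rungs, where
\[
(c_1,\dots,c_6)=\begin{cases}(2b,2b,2b,2b,2b-2,2b-2)&\text{if $Y$ is even},\\
(2b-1,\dots,2b-1,2b+1)&\text{if $Y$ is odd}.\end{cases}
\]
These numbers sum to $4N$ and are less than $N$. All values of $x$ not specified below are zero.

Suppose that $\varepsilon$ is odd or $Y$ is even. Then $Y\equiv c_j\varepsilon\pmod2$, and $Y\le c_j\varepsilon$ by~\eqref{EQ:b}. If $\varepsilon$ is odd, we also have $Y\ge3b\ge c_j$. So $Y$ is a sum of $c_j$ integers in $[0,\varepsilon]$ with the parity of $\varepsilon$. Use them as the values $x(v,e(v))$ with $e(v)\in E_j$.

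Suppose that $\varepsilon$ is even and $Y$ is odd. Take three vertices $v_1,v_2,v_3$ on one rim, and choose the partition so that $e(v_j)\in E_j$ and the rung at $v_j$ is in $E_{j+3}$. Put $x(v_j,e)=1$ for these two edges $e$. Each class has at least $2b-2$ other rim edges $e(v)$. By~\eqref{EQ:b}, we can distribute $Y-1$ among their values $x(v,e(v))$ in even amounts of at most $\varepsilon$. This proves the claim.

\medskip\noindent{\em The signed graph.}
Subdivide each edge $e$ of $P$ by a vertex $s_e$. Replace each vertex $v$ of $P$ by a triangle $T_v$, with one of the three edges at each corner. Add vertices $z_1,\dots,z_6$, and join $z_j$ to $s_e$ for all $e\in E_j$. Make all edges negative and all half-edges outward.

This graph is $3$-edge-connected. Indeed, replacing the vertices of $P$ by triangles preserves $3$-edge-connectivity, so a cut of at most two edges does not separate two corners. Its other side consists of vertices $s_e$ and $z_j$ and contains at most one $s_e$. But every such nonempty set is left by at least three edges.

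Define $f$ by giving
\begin{itemize}
\item the edge from $T_v$ to $s_e$ the value $d+x(v,e)$;
\item the edge of $T_v$ opposite the corner adjacent to $s_e$ the value $d+x(v,e)+(\varepsilon-t(v))/2$;
\item the edge $s_ez_j$ the value $d+\varepsilon-y(e)$.
\end{itemize}
By Claim~\ref{CL:prism}, these are integers in $[d,d+\varepsilon]$. The boundary is $3d+\varepsilon=k$ at each of the $18N$ vertices of degree three, and $N(d+\varepsilon)-Y=bk$ at each of the six $z_j$. So $f$ is a balanced modulo circular $\frac kd$-flow.

\medskip\noindent{\em There is no $[d,k-d]$-flow.}
Suppose that $g$ is one. At a vertex of degree three, two values have one sign and the third has the other. The third has absolute value at least $2d$, and the first two have absolute value at most $k-2d<2d$. Hence an edge between two such vertices has the minority sign at both ends or at neither. The vertices of degree three induce a connected subgraph, so they all have the same minority sign. Replacing $g$ by $-g$ if necessary, we may assume that each of them meets exactly one edge of $M=\{e\colon g(e)<0\}$.

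Each triangle $T_v$ is left by an edge of $M$, because it has an odd number of vertices. Each $z_j$ meets at least $b$ edges of $M$. Otherwise conservation at $z_j$ would give $2bd\le(b-1)(2d+\varepsilon)$, contrary to~\eqref{EQ:b}. So at least $4N+6b=6N+2$ edges of $M$ meet the $6N$ vertices $s_e$, a contradiction.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{TH:threshold}}

Suppose that $\lambda d\ge k-1$, so that $d\ge t=\lceil(k-1)/\lambda\rceil$. By Theorem~\ref{TH:lift}, a balanced modulo circular $\frac kd$-flow is congruent to a flow $g$ with $|g|<k$. Since the residues of $g$ lie in $[d,k-d]$, we have $d\le|g|\le k-d$.

Suppose that $\lambda d\le k-2$ and $k<4d$. Then $\lambda\le3$. If $\lambda=3$, apply Lemma~\ref{LE:three}. If $\lambda\le2$ and $k\ge2d+2$, apply Lemma~\ref{LE:two}. The remaining case is $\lambda=1$ and $k=2d+1$. It follows from the second assertion of Theorem~\ref{TH:main} with $p=d$, since $k_p/d_p>2+\frac1p$.\qed

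\begin{thebibliography}{99}

\bibitem{ADHJM}
S.~Akbari, A.~Daemi, O.~Hatami, A.~Javanmard and A.~Mehrabian, Zero-sum flows in regular graphs, {\it Graphs Combin.} 26 (2010), 603--615.

\bibitem{AFMZ}
S.~Akbari, S.~Friedland, K.~Markstr\"om and S.~Zare, On $1$-sum flows in undirected graphs, arXiv:1503.07131.

\bibitem{AGKZ}
S.~Akbari, N.~Ghareghani, G.~B.~Khosrovshahi and S.~Zare, A note on zero-sum $5$-flows in regular graphs, {\it Electron. J. Combin.} 19(2) (2012), \#P7.

\bibitem{Bouchet}
A.~Bouchet, Nowhere-zero integral flows on a bidirected graph, {\it J. Combin. Theory Ser. B} 34 (1983), 279--292.

\bibitem{CLLZ}
J.~Cheng, Y.~Lu, R.~Luo and C.-Q.~Zhang, Signed graphs: from modulo flows to integer-valued flows, {\it SIAM J. Discrete Math.} 32 (2018); arXiv:1704.08739.

\bibitem{DLLLZZ}
M.~DeVos, J.~Li, Y.~Lu, R.~Luo, C.-Q.~Zhang and Z.~Zhang, Flows on flow-admissible signed graphs, {\it J. Combin. Theory Ser. B} 149 (2021), 198--221.

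\bibitem{EH}
H.~Echeverr\'ia and O.~Henderschedt, Every flow-admissible signed graph has a nowhere-zero $8$-flow, arXiv:2612.06685.

\bibitem{HLLSZ}
M.~Han, J.~Li, R.~Luo, Y.~Shi and C.-Q.~Zhang, Integer flows and modulo orientations of signed graphs, {\it SIAM J. Discrete Math.} 35 (2021).

\bibitem{HLLZ}
M.~Han, J.~Li, R.~Luo and X.~Zhou, Nowhere-zero $9$-flows of signed graphs, arXiv:2611.27023.

\bibitem{Jaeger}
F.~Jaeger, On circular flows in graphs, in {\it Finite and Infinite Sets (Eger, 1981)}, Colloq. Math. Soc. J\'anos Bolyai 37, North-Holland, 1984, 391--402.

\bibitem{Nurse}
K.~Nurse, Bouchet's conjecture for cyclically $5$-edge-connected, cubic signed graphs, arXiv:2601.05692.

\bibitem{RZ}
A.~Raspaud and X.~Zhu, Circular flow on signed graphs, {\it J. Combin. Theory Ser. B} 101 (2011), 464--479.

\bibitem{Tutte}
W.~T.~Tutte, The factors of graphs, {\it Canad. J. Math.} 4 (1952), 314--328.

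\bibitem{XZ}
R.~Xu and C.-Q.~Zhang, On flows in bidirected graphs, {\it Discrete Math.} 299 (2005), 335--343.

\bibitem{YL}
F.~Yang and X.~Li, Zero-sum $6$-flows in $5$-regular graphs, arXiv:1601.07813.

\end{thebibliography}

\end{document}
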